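\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LP}{\mathbb{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of the vanishing damping limit]{A short proof of the
uniform-in-time vanishing damping limit for the inviscid Oldroyd-B model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
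Cheng, Luo, Yang and Yuan proved that the inviscid Oldroyd-B model in $\R^d$,
$d=2,3$, has global solutions for small data in
$H^1\cap(B^1_{\infty,1}\times B^0_{\infty,1})$, uniformly in the damping
parameter $a\in[0,1]$. For data that also lie in $\dot B^{-d/2}_{2,\infty}$,
they obtained the optimal decay rates and the uniform-in-time vanishing
damping limit with the sharp rate $a^{d/4}$. We give a short proof of these
results, which is the same in both dimensions. One recursive inequality for
the high-frequency tails yields the Lipschitz bound, its integrability in time
and the convergence in the topology of the data. One differential inequality
of Nash type yields the optimal decay without iteration.

\medskip
\noindent{\it 2020 Mathematics Subject Classification}: 35Q31, 76A05, 35B40.

\noindent{\it Keywords}: Inviscid Oldroyd-B model; Optimal decay; Vanishing
damping limit.
\end{abstract}

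\maketitle

\section{Introduction}
The Oldroyd-B model \cite{O50} describes a viscoelastic fluid through its
velocity $u$, its pressure $P$ and a symmetric stress tensor $\tau$. We study
the inviscid model with stress diffusion in $\R^d$, $d=2,3$:
\begin{equation}\label{OB}
\left\{\begin{array}{l}
\pa_tu+u\cdot\na u+\na P=\dv\tau,\qquad \dv u=0,\\[1ex]
\pa_t\tau+u\cdot\na\tau+a\tau+Q(\na u,\tau)=D(u)+\De\tau,\\[1ex]
(u,\tau)|_{t=0}=(u_0,\tau_0).
\end{array}\right.
\end{equation}
Here $D(u)$ and $\Omega$ are the symmetric and skew-symmetric parts of
$\na u$, and
\[
Q(\na u,\tau)=\tau\Omega-\Omega\tau-b\big(D(u)\tau+\tau D(u)\big),
\qquad b\in[-1,1].
\]
We use only that $Q$ is bilinear with values in the symmetric matrices. The
damping coefficient $a\in[0,1]$ is an inverse Weissenberg number, so $a\to0$
is the limit of long relaxation times.

\subsection{Historical review}
We group the results on \eqref{OB} by the role of the damping.

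\noindent\textbf{(1) Fixed $a>0$.} Small global solutions were constructed by
T. M. Elgindi and F. Rousset \cite{ER15} for $d=2$, and by T. M. Elgindi and
J. Liu \cite{EL15} for $d=3$.

\noindent\textbf{(2) $a=0$.} P. Constantin, J. Wu, J. Zhao and Y. Zhu
\cite{CWZZ21} treated small data in $H^s$, $s>1+\frac d2$. J. Wu and J. Zhao
\cite{WZ22} worked in critical Besov spaces based on $L^2$. Sharp decay rates
for very regular data are due to P. Wang, J. Wu, X. Xu and Y. Zhong
\cite{WWXZ22}.

\noindent\textbf{(3) Estimates uniform in $a$.} X. Cheng, Z. Luo, Z. Yang and
C. Yuan \cite{CLYY} reached the critical class $u\in B^1_{\infty,1}$ and found
the sharp rate of the limit $a\to0$. For fractional stress diffusion in
$\R^2$, the limit was then studied by C. Liang, Z. Luo and Z. Yin
\cite{LLY25}, and the decay of weak solutions by C. Liang and Z. Luo
\cite{LL26}. These three papers obtain the decay by repeated use of the
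Fourier splitting method \cite{S85}.

\subsection{The main results}
We write $z=(u,\tau)$, always with $\dv u=0$ and $\tau$ symmetric, and set
\[
Y=B^1_{\infty,1}\times B^0_{\infty,1},\qquad X=H^1\cap Y,\qquad
\|z\|_X=\|z\|_{H^1}+\|z\|_Y .
\]
For $z\in L^2$, the quantities $\|z\|_{L^2}+\|z\|_Y$ and
$\|z\|_{L^2}+\|(\na u,\tau)\|_{B^0_{\infty,1}}$ are equivalent by Bernstein's
inequality. Hence the smallness conditions below are those of \cite{CLYY}.

\begin{theo}[Low regularity with damping]\label{thA}
Let $d=2,3$ and $a\in(0,1]$. There is $c(a)>0$ such that, if
$\|z_0\|_{L^2}+\|z_0\|_Y\le c(a)$, then \eqref{OB} has a global solution in
$L^\infty(0,\infty;L^2\cap Y)$.
\end{theo}

\begin{theo}[Global existence and the limit in finite time]\label{thB}
Let $d=2,3$. There is $\ep>0$ with the following property. If
$\|z_0\|_X\le\ep$, then for each $a\in[0,1]$ the system \eqref{OB} has a
solution $z^a\in C([0,\infty);X)$. It is unique in
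$L^\infty_{\rm loc}([0,\infty);X)$, and
$\sup_{t\ge0}\|z^a(t)\|_X\le C\|z_0\|_X$. For every $T>0$,
\[
\|z^a-z^0\|_{L^\infty(0,T;L^2)}\le C_Ta,\qquad
\lim_{a\to0}\|z^a-z^0\|_{L^\infty(0,T;X)}=0 .
\]
\end{theo}

\begin{theo}[Sharp uniform-in-time vanishing damping limit]\label{thC}
In Theorem \ref{thB}, assume also that $z_0\in\dot B^{-d/2}_{2,\infty}$, with
a norm of any size. There is $C_0$, depending on $z_0$ but not on
$a\in[0,1]$, such that
\begin{gather}
\|z^a(t)\|_{L^2}+(1+t)^{\frac12}\|\na z^a(t)\|_{L^2}
 \le C_0(1+t)^{-\frac d4},\label{C1}\\
\int_0^\infty\|\na z^a\|_{B^0_{\infty,1}}\,dt\le C_0,\label{C2}\\
\|z^a-z^0\|_{L^\infty(0,\infty;L^2)}\le C_0a^{\frac d4},\qquad
\lim_{a\to0}\|z^a-z^0\|_{L^\infty(0,\infty;X)}=0.\label{C3}
\end{gather}
The exponent $\frac d4$ in \eqref{C3} cannot be improved.
\end{theo}

\begin{rema}
These are Theorems 1.1, 1.2 and 1.7 of \cite{CLYY}, where the first is stated
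for $d=2$ and \eqref{C2} is stated for $\na u^a$. Our contribution is the
proof. It uses no result of \cite{CLYY}, and no well-posedness, product or
commutator theorem in Besov spaces.
\end{rema}

\subsection{Difficulties and main ideas}
Four steps account for most of the length of the proof in \cite{CLYY}. We
explain what replaces each of them.

\smallskip
\noindent\textbf{Difficulty (1):} The Lipschitz bound.

The proof in \cite{CLYY} uses the modified vorticity of \cite{ER15}. This
calls for commutator estimates with Riesz transforms, endpoint product laws,
and a separate treatment of vortex stretching. We use the velocity
$u+\LP(-\De)^{-1}\dv\tau$, whose curl is that modified vorticity, one dyadic
block at a time. Convection and pressure are handled together by an increment
formula of the type introduced by P. Constantin, W. E and E. S. Titi
\cite{CET94}; see \cite{I13} for its use on dyadic pieces of Euler flows. If
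$M_N$ measures the solution at frequencies above $2^N$, the outcome is
\begin{equation}\label{idea1}
M_N(t)\le Ce^{-t/4}M_N(0)+\tfrac12M_{N-2}(t).
\end{equation}
Together with the energy estimate, this bounds $z$ in $Y$.

\smallskip
\noindent\textbf{Difficulty (2):} Convergence in the topology of the data.

Letting $N\to\infty$ in \eqref{idea1} shows that the tails are small uniformly
in $t$ and $a$. Convergence in $L^2$ then implies convergence in $X$. This is
a simple form of the frequency envelope argument \cite{KT03,T04}. It replaces
the Bona--Smith argument \cite{BS75} of \cite{CLYY}, with its higher order
bounds and its difference estimates in $H^1$ and in Besov spaces. It also
constructs the solutions, so no local theory in $Y$ is needed.

\smallskip
\noindent\textbf{Difficulty (3):} The optimal decay.

For $d=2$ the nonlinearity is critical at low frequencies, and \cite{CLYY}
passes through logarithmic rates and then several algebraic ones. We follow
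Nash's method \cite{N58} in negative norms, as in \cite{GW12,SS14}. The
$\dot B^{-d/2}_{2,\infty}$ norm is controlled by a function $A$ with
$A'=\|z\|_{L^2}\|\na z\|_{L^2}$. Our observation is that Nash's inequality
bounds $A$ itself, with no prior knowledge of decay: if $E$ is the energy,
then
\[
(\log A)'\le -C(\sqrt E\,)' .
\]

\smallskip
\noindent\textbf{Difficulty (4):} The time integrability.

Once $A$ is bounded, the low frequencies of $\na z$ are integrable in time as
for the heat equation; compare \cite{CBD21}. For the high frequencies we
integrate \eqref{idea1} in $t$. No time weights are used.

\smallskip
Our energy is the one in \cite{CLYY}, written pointwise in frequency in the
manner of \cite{UKS84}; a similar low-frequency functional appears in
\cite{LL26}. We also keep four short arguments from \cite{CLYY}: the $L^2$
difference estimate, the use of \eqref{C2} for the decay of $\na z$, the
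splitting of time at $t=1/a$, and the example that proves sharpness.

\subsection{Organization of the paper}
Section 2 lists the standard facts that we use. Section 3 treats smooth
solutions and $L^2$ stability. Theorems \ref{thA} and \ref{thB} are proved in
Section 4, and Theorem \ref{thC} in Section 5.

\section{Notations and preliminaries}
\subsection{Notations}
We write $\|\cdot\|_p$ for the $L^p(\R^d)$ norm and
$\langle\cdot,\cdot\rangle$ for the $L^2$ inner product. The constants $c$ and
$C$, and those implied by $\lesssim$ and $\sim$, do not depend on $a$, on time
or on the solution. Let $\LP$ be the Leray projector and
\[
F=-\LP(u\cdot\na u),\qquad G=-u\cdot\na\tau-Q(\na u,\tau),\qquad \NN=(F,G).
\]
As usual we eliminate the pressure and read \eqref{OB} as
\begin{equation}\label{OBP}
\pa_tu=\LP\dv\tau+F,\qquad \pa_t\tau-\De\tau+a\tau=D(u)+G .
\end{equation}
The linear coupling terms cancel in energy estimates, because
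$\langle\dv\tau,u\rangle+\langle D(u),\tau\rangle=0$. By H\"older's inequality
and the boundedness of the symbol of $\LP$,
\begin{equation}\label{Nbd}
\|\NN\|_2\lesssim\|z\|_\infty\|\na z\|_2,\qquad
\|\widehat\NN\|_\infty\lesssim\|z\|_2\|\na z\|_2 .
\end{equation}

We use the Littlewood--Paley decomposition of \cite[Chapter 2]{BCD11}. For
$j\in\mathbb Z$, the symbol of $\dot\De_j$ is supported in
$\frac342^j\le|\xi|\le\frac832^j$. For $j\ge0$ we have $\De_j=\dot\De_j$, and
the symbol of $S_j=\sum_{-1\le k<j}\De_k$ is supported in
$|\xi|\le\frac432^j$. These operators are uniformly bounded on every $L^p$.
We abbreviate $f_j=\De_jf$, except that $z_0=(u_0,\tau_0)$ always denotes the
data. The Besov norms are
\[
\|f\|_{B^s_{\infty,1}}=\sum_{j\ge-1}2^{js}\|\De_jf\|_\infty,\qquad
\|f\|_{\dot B^{-d/2}_{2,\infty}}=\sup_{j\in\mathbb Z}2^{-jd/2}\|\dot\De_jf\|_2 .
\]
In particular $\|u\|_{W^{1,\infty}}+\|\tau\|_\infty\lesssim\|z\|_Y$. Summing a
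geometric series gives, for $f\in L^2$ and $\rho>0$,
\begin{equation}\label{ball}
\|\hat f\|_{L^2(|\xi|\le\rho)}\lesssim\rho^{d/2}\|f\|_{\dot B^{-d/2}_{2,\infty}} .
\end{equation}

\subsection{Preliminaries}
\begin{lemm}[{\cite[Lemmas 2.1, 2.2, 2.4]{BCD11}}]\label{bern}
Let $j\ge0$ and $1\le p\le\infty$. Then
$\|\na S_jf\|_p\lesssim2^j\|f\|_p$ and
$\|S_jf\|_\infty\lesssim2^{jd/2}\|f\|_2$. If $m$ is smooth away from the
origin and homogeneous of degree $\sigma$, then
$\|m(D)\De_jf\|_p\lesssim_m2^{j\sigma}\|\De_jf\|_p$. There is $c_0>0$ such
that $\|e^{t\De}\De_jf\|_p\lesssim e^{-c_04^jt}\|\De_jf\|_p$.
\end{lemm}

We need two cases of the Gagliardo--Nirenberg inequality \cite{N59}. For
$f\in H^1$ and $d=2,3$,
\begin{equation}\label{GN}
\|f\|_{2q}^2\lesssim\|f\|_d\|\na f\|_q\lesssim\|f\|_{H^1}\|\na f\|_q,
\qquad q=2,\infty .
\end{equation}
Finally, for a nonnegative function $f$ of time, put
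\[
\II[f](t)=\int_0^te^{-(t-s)/4}f(s)\,ds,\qquad\text{so that}\qquad
\int_0^\infty\II[f]\,dt=4\int_0^\infty f\,dt .
\]
\begin{lemm}\label{ode}
Let $\lambda\ge\frac12$ and $f,g,\gamma\ge0$. If
$f(t)\le e^{-\lambda t}\gamma+\int_0^te^{-\lambda(t-s)}g(s)\,ds$ for all $t$,
then $f+\lambda\II[f]\le3\big(e^{-t/4}\gamma+\II[g]\big)$.
\end{lemm}
\begin{proof}
Use $e^{-\lambda t}\le e^{-t/4}$, the bound
$\lambda\int_0^te^{-(t-s)/4}e^{-\lambda s}\,ds\le2e^{-t/4}$, and Fubini's
theorem.
\end{proof}

\section{Smooth solutions and $L^2$ stability}
We call a solution \emph{smooth} if it is $C^1$ in time with values in every
$H^m$.

\begin{lemm}\label{loc}
If $z_0\in\bigcap_mH^m$, then \eqref{OB} has a local smooth solution. It can
be continued as long as $\|z(t)\|_Y$ stays bounded.
\end{lemm}
\begin{proof}
This is the classical energy method \cite[Section 3.2]{MB02}. Let $m\ge3$ be
an integer. Writing $u\cdot\na\tau$ in divergence form and using the calculus
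inequalities in $H^m$ \cite[Lemma 3.4]{MB02}, we have
\[
|\langle F,u\rangle_{H^m}|\lesssim_m\|\na u\|_\infty\|u\|_{H^m}^2,\qquad
\|G\|_{H^{m-1}}\lesssim_m\|z\|_Y\|z\|_{H^m}.
\]
The coupling terms cancel and the diffusion absorbs the derivative lost in
$G$. Hence
\begin{equation}\label{Hm}
\frac d{dt}\|z\|_{H^m}^2\lesssim_m(1+\|z\|_Y^2)\|z\|_{H^m}^2 .
\end{equation}
The same bound holds for the ordinary differential equations obtained by
projecting \eqref{OBP} and the data onto $|\xi|\le n$. Since
$H^3\hookrightarrow Y$, their solutions and their time derivatives are bounded
in every $H^m$ on an interval that depends only on $\|z_0\|_{H^3}$. A
subsequence converges locally to a smooth solution. The continuation criterion
follows from \eqref{Hm} with $m=3$.
\end{proof}

\begin{lemm}\label{stab}
Let $z,\tilde z\in L^\infty(0,T;X)$ solve \eqref{OB} with damping
$a,\tilde a\in[0,1]$. Suppose that
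$\psi=\|\na u\|_\infty+\|\na\tilde z\|_\infty+\|\tilde\tau\|_\infty^2$ is
integrable on $(0,T)$. Then for $t\le T$,
\[
\|(z-\tilde z)(t)\|_2\le e^{C\int_0^t\psi}
\Big(\|z_0-\tilde z_0\|_2+|a-\tilde a|\int_0^t\|\tilde\tau\|_2\,ds\Big).
\]
\end{lemm}
\begin{proof}
Let $Z=(U,\Sigma)=z-\tilde z$. Since $Z\in L^\infty H^1$ and
$\pa_tZ\in L^\infty H^{-1}$, we may test the equation for $Z$ by $Z$:
\[
\frac12\frac d{dt}\|Z\|_2^2+\|\na\Sigma\|_2^2+a\|\Sigma\|_2^2
=-\langle U\cdot\na\tilde z,Z\rangle
-\big\langle Q(\na u,\Sigma)+Q(\na U,\tilde\tau)+(a-\tilde a)\tilde\tau,
\Sigma\big\rangle .
\]
Integration by parts gives
$|\langle Q(\na U,\tilde\tau),\Sigma\rangle|\lesssim
\|U\|_2(\|\na\tilde\tau\|_\infty\|\Sigma\|_2
+\|\tilde\tau\|_\infty\|\na\Sigma\|_2)$. So the right side is at most
$\|\na\Sigma\|_2^2+C\psi\|Z\|_2^2+|a-\tilde a|\,\|\tilde\tau\|_2\|Z\|_2$, and
Gronwall's inequality applies.
\end{proof}

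\section{Global existence and vanishing damping limit}
In Sections 4.1 and 4.2, $z$ is a smooth solution on $[0,T]$ with
$a\in[0,1]$. We denote by $\delta\in(0,1]$ a small constant, independent of
$a$ and $T$, chosen so that Propositions \ref{energy} and \ref{high} both
hold.

\subsection{The energy estimate}
Let $w=\LP\dv\tau$, so that $|\hat w|\le|\xi||\hat\tau|$, and define
\[
\LL(t,\xi)=(1+|\xi|^2)|\hat z|^2+\tfrac12\re(\hat w\cdot\overline{\hat u})
\sim(1+|\xi|^2)|\hat z|^2,\qquad
E=\frac1{(2\pi)^d}\int\LL\,d\xi\sim\|z\|_{H^1}^2 .
\]

\begin{prop}\label{energy}
We have
\begin{equation}\label{Lyap}
\pa_t\LL+\tfrac18|\xi|^2|\hat z|^2+|\xi|^4|\hat\tau|^2
\le2(1+|\xi|^2)\re(\widehat\NN\cdot\overline{\hat z})
+\tfrac12|\xi||\widehat\NN||\hat z| .
\end{equation}
If $\|z\|_X\le\delta$ on $[0,T]$, then on this interval
\begin{gather}
E'+\tfrac1{16}\|\na z\|_2^2\le0,\label{En}\\
\frac d{dt}\|\na z\|_2^2\lesssim\|\na z\|_\infty\|\na z\|_2^2 .\label{H1}
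\end{gather}
\end{prop}
\begin{proof}
By \eqref{OBP} and the cancellation of the coupling terms,
\begin{equation}\label{e1}
\pa_t|\hat z|^2+2(|\xi|^2+a)|\hat\tau|^2
=2\re(\widehat\NN\cdot\overline{\hat z}).
\end{equation}
Also $\pa_tu=w+F$ and $\pa_tw-\De w+aw=\frac12\De u+\LP\dv G$. Therefore
\begin{align*}
\pa_t\re(\hat w\cdot\overline{\hat u})+\tfrac12|\xi|^2|\hat u|^2
&\le|\hat w|^2+(|\xi|^2+a)|\hat w||\hat u|+|\xi||\widehat\NN||\hat z|\\
&\le\tfrac14|\xi|^2|\hat u|^2+2(1+|\xi|^2)(|\xi|^2+a)|\hat\tau|^2
+|\xi||\widehat\NN||\hat z|,
\end{align*}
where we used $a\le1$. Half of this inequality plus $(1+|\xi|^2)$ times
\eqref{e1} gives \eqref{Lyap}. Integrating in $\xi$, we get
\[
E'+\tfrac18\|\na z\|_2^2+\|\De\tau\|_2^2\le2\langle\NN,z\rangle
+\tfrac12\|\NN\|_2\|\na z\|_2+2\langle\na\NN,\na z\rangle .
\]
By \eqref{GN}, $|\langle\NN,z\rangle|=|\langle Q,\tau\rangle|
\lesssim\|\na u\|_2\|\tau\|_4^2\lesssim\delta\|\na z\|_2^2$. By \eqref{Nbd},
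$\|\NN\|_2\lesssim\delta\|\na z\|_2$. Finally, since $\dv u=0$,
\begin{equation}\label{e2}
2\langle\na\NN,\na z\rangle
=-2\sum_k\langle\pa_ku\cdot\na z,\pa_kz\rangle+2\langle Q,\De\tau\rangle
\le C\big(\|\na u\|_\infty+\|\tau\|_\infty^2\big)\|\na z\|_2^2
+\|\De\tau\|_2^2 .
\end{equation}
This proves \eqref{En} for small $\delta$. For \eqref{H1}, multiply
\eqref{e1} by $|\xi|^2$ and integrate. Then use \eqref{e2} and the bound
$\|\tau\|_\infty^2\lesssim\|\na\tau\|_\infty$ from \eqref{GN}.
\end{proof}

\subsection{The high-frequency estimate}
The following lemma contains all the nonlinear estimates that we need on
dyadic blocks.

\begin{lemm}\label{block}
Let $R_j=u\cdot\na u_j+\De_jF$. For $j\ge2$ and $p\in\{2,\infty\}$,
\[
2^j\|R_j\|_p+\|\De_jG\|_p\lesssim\|z\|_Y\,2^j\sum_{k\ge j-2}\|\De_kz\|_p .
\]
\end{lemm}
\begin{proof}
Write $f=f^\flat+f^\sharp$ with $f^\flat=S_{j-2}f$ and
$f^\sharp=\sum_{k\ge j-2}\De_kf$. A product of two functions with spectrum in
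$|\xi|\le\frac132^j$, such as $f^\flat$ or a constant, is annihilated by
$\De_j$.

The operator $\De_j\LP\dv$ is the convolution with a tensor-valued kernel
$h_j(y)=2^{j(d+1)}h(2^jy)$, where $h$ is a Schwartz function. For any constant
vector $V$, the condition $\dv u=0$ gives
\[
h_j*\big((u-V)\otimes(u-V)\big)=\De_j\LP(u\cdot\na u)-V\cdot\na u_j .
\]
Evaluate this at $x$ with $V=u(x)$. With $\Theta_yf(x)=f(x-y)-f(x)$, we obtain
\[
-R_j(x)=\int h_j(y)\,(\Theta_yu\otimes\Theta_yu)(x)\,dy .
\]
The same integral with $u^\flat$ in place of $u$ vanishes, by the remark on
spectra. Subtracting it,
\[
-R_j=\int h_j(y)\big(\Theta_yu^\sharp\otimes\Theta_yu
+\Theta_yu^\flat\otimes\Theta_yu^\sharp\big)\,dy .
\]
The bracket has $L^p$ norm $\lesssim|y|\,\|\na u\|_\infty\|u^\sharp\|_p$, and
$\int|y||h_j(y)|\,dy$ does not depend on $j$. Hence
$\|R_j\|_p\lesssim\|\na u\|_\infty\|u^\sharp\|_p$.

Next, $G=B(u,\tau)$ with the bilinear map
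$B(u,\tau)=-\sum_k\pa_k(u^k\tau)-Q(\na u,\tau)$, where $u^k$ are the
components of $u$. Since $\De_jB(u^\flat,\tau^\flat)=0$,
\[
\De_jG=\De_jB(u,\tau^\sharp)+\De_jB(u^\sharp,\tau^\flat).
\]
The first term has norm
$\lesssim(2^j\|u\|_\infty+\|\na u\|_\infty)\|\tau^\sharp\|_p$. By the Leibniz
rule, the components of $B(u^\sharp,\tau^\flat)$ are linear combinations of
terms of the form $\pa(u^\sharp\tau^\flat)$ and $u^\sharp\pa\tau^\flat$. By
Lemma \ref{bern}, each contributes
$\lesssim2^j\|\tau\|_\infty\|u^\sharp\|_p$.
\end{proof}

For $p\in\{2,\infty\}$ and $j,N\ge0$, define
\[
m_j(t)=2^j\|\De_ju(t)\|_p+\|\De_j\tau(t)\|_p+\II\big[2^j\|\De_jz\|_p\big](t),
\qquad M_N(t)=\big\|(m_j(t))_{j\ge N}\big\|_{\ell^r},
\]
where $r=1$ if $p=\infty$ and $r=2$ if $p=2$. These quantities are finite
because $z$ is smooth.

\begin{prop}\label{high}
There is a fixed integer $J\ge2$ such that, if $\|z\|_Y\le\delta$ on $[0,T]$,
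then on this interval, for both values of $p$,
\begin{equation}\label{tail}
M_N(t)\le Ce^{-t/4}M_N(0)+\tfrac12M_{N-2}(t),\qquad N\ge J .
\end{equation}
\end{prop}
\begin{proof}
For $j\ge2$, the blocks satisfy
\begin{equation}\label{blocks}
\pa_tu_j+u\cdot\na u_j=\LP\dv\tau_j+R_j,\qquad
\pa_t\tau_j-\De\tau_j+a\tau_j=D(u_j)+G_j .
\end{equation}
Let $K=\LP(-\De)^{-1}\dv$, a multiplier of degree $-1$, and
$v_j=u_j+K\tau_j$. Since $K\De\tau_j=-\LP\dv\tau_j$ and
$KD(u_j)=-\frac12u_j$, we find
\begin{equation}\label{good}
\pa_tv_j+u\cdot\na v_j+\tfrac12v_j
=(\tfrac12-a)K\tau_j+u\cdot\na K\tau_j+R_j+KG_j .
\end{equation}
Put
\[
\alpha=2^j\|v_j\|_p,\qquad\beta=\|\tau_j\|_p,\qquad
g=\delta\,2^j\sum_{k\ge j-2}\|\De_kz\|_p .
\]
By Lemma \ref{bern}, $\alpha+\beta\sim2^j\|u_j\|_p+\|\tau_j\|_p$. By Lemmas
\ref{bern} and \ref{block}, the right side of \eqref{good} has $L^p$ norm
$\lesssim2^{-j}(\beta+g)$, and
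$\|D(u_j)+G_j\|_p\lesssim\alpha+\beta+g$.

We integrate \eqref{good} along the flow of $u$, which preserves the $L^p$
norms, and we apply Duhamel's formula to $\tau_j$. If $c_04^j\ge\frac12$,
Lemma \ref{ode} with $\lambda=\frac12$ and with $\lambda=c_04^j$ gives
\begin{align*}
\alpha+\II[\alpha]&\lesssim e^{-t/4}\alpha(0)+\II[\beta]+\II[g],\\
\beta+4^j\II[\beta]&\lesssim e^{-t/4}\beta(0)+\II[\alpha]+\II[\beta]+\II[g].
\end{align*}
Insert the first inequality into the second, and add the two. If $j\ge J$,
with $J$ large and independent of $\delta$, the term $4^j\II[\beta]$ absorbs
$\II[\beta]$. Since $2^j\|z_j\|_p\lesssim\alpha+4^j\beta$, we conclude that
\[
m_j(t)\lesssim e^{-t/4}m_j(0)+\II[g](t)
\le e^{-t/4}m_j(0)+\delta\sum_{k\ge j-2}2^{j-k}m_k(t).
\]
Take the $\ell^r$ norm over $j\ge N$. By Young's inequality, the last sum
contributes at most $8\delta M_{N-2}(t)$. This proves \eqref{tail} for small
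$\delta$.
\end{proof}

\begin{coro}\label{cor}
Under the assumption of Proposition \ref{high},
\begin{gather}
M_J(t)\lesssim e^{-t/4}M_J(0)+m_{J-2}(t)+m_{J-1}(t)
\lesssim M_J(0)+\sup_{s\le t}\|z(s)\|_2,\label{MJ}\\
\|z(t)\|_Y+\II\big[\|\na z\|_{B^0_{\infty,1}}\big](t)
\lesssim\|z_0\|_Y+\sup_{s\le t}\|z(s)\|_2 .\label{Ybd}
\end{gather}
\end{coro}
\begin{proof}
Take $N=J$ in \eqref{tail} and use $M_{J-2}\le M_J+m_{J-2}+m_{J-1}$. The
finitely many blocks with $j<J$ are bounded by $C\|z\|_2$, by Lemma
\ref{bern}. This gives \eqref{MJ}, and the case $p=\infty$ gives \eqref{Ybd}.
\end{proof}

\subsection{Proofs of Theorems \ref{thB} and \ref{thA}}
\begin{proof}[Proof of Theorem \ref{thB}]
\textbf{Step 1: Uniform bounds.}
Let $z^{a,n}$ be the maximal smooth solution with damping $a$ and data
$S_nz_0$, given by Lemma \ref{loc}. As long as $\|z^{a,n}\|_X\le\delta$, the
estimates \eqref{En} and \eqref{Ybd} give
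\begin{equation}\label{unif}
\|z^{a,n}(t)\|_X+\II\big[\|\na z^{a,n}\|_{B^0_{\infty,1}}\big](t)
\le C_1\|z_0\|_X .
\end{equation}
We may take $C_1$ so large that $\|S_nz_0\|_X\le C_1\|z_0\|_X$. Let
$\ep=\delta/(2C_1)$. By continuity and Lemma \ref{loc}, $z^{a,n}$ is global
and \eqref{unif} holds for all $t\ge0$. In particular,
\begin{equation}\label{locint}
\int_0^T\|\na z^{a,n}\|_{B^0_{\infty,1}}\,dt\le e^{T/4}.
\end{equation}

\noindent\textbf{Step 2: Uniform tails.}
We claim that
\begin{equation}\label{eta}
\eta_N:=\sup_{a,n,t}\|(\mathrm{Id}-S_N)z^{a,n}(t)\|_X\longrightarrow0
\qquad\text{as }N\to\infty .
\end{equation}
Fix $p\in\{2,\infty\}$. For $N\ge J$, let $\theta_N$ be the supremum of
$M_N(t)$ over $t\ge0$ and over all the solutions $z^{a,n}$. This sequence is
nonincreasing, and it is finite by \eqref{MJ} and \eqref{unif}. For
$N\ge J+2$, \eqref{tail} gives
\[
\theta_N\le C\big\|\big(2^j\|\De_ju_0\|_p+\|\De_j\tau_0\|_p\big)_{j\ge N}
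\big\|_{\ell^r}+\tfrac12\theta_{N-2}.
\]
The first term tends to zero because $z_0\in X$. Hence
$\lim\theta_N\le\frac12\lim\theta_N$, that is, $\theta_N\to0$. This controls
the tails of $z^{a,n}$ in $Y$ and those of $u^{a,n}$ in $H^1$.

It remains to treat $\tau^{a,n}$ in $H^1$. By \eqref{Nbd} and \eqref{unif},
$D(u)+G$ is uniformly bounded in $L^2$. Duhamel's formula in \eqref{blocks}
then gives
$2^j\|\De_j\tau^{a,n}(t)\|_2\lesssim2^j\|\De_j\tau_0\|_2+2^{-j}$, which is a
fixed sequence in $\ell^2$. This proves \eqref{eta}.

Consequently, by Lemma \ref{bern}, any two solutions $z,\tilde z$ of the
family satisfy
\begin{equation}\label{up}
\|(z-\tilde z)(t)\|_X\le C2^{3N}\|(z-\tilde z)(t)\|_2+2\eta_N
\qquad\text{for all }t\ge0\text{ and }N\ge J .
\end{equation}

\noindent\textbf{Step 3: Passing to the limits.}
Fix $a$ and $T$. By Lemma \ref{stab}, \eqref{unif} and \eqref{locint}, the
sequence $(z^{a,n})_n$ is Cauchy in $C([0,T];L^2)$. By \eqref{up}, it is
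Cauchy in $C([0,T];X)$. Its limit $z^a$ solves \eqref{OB} with data $z_0$. The
bounds \eqref{unif}, \eqref{locint} and \eqref{up} hold for the solutions
$z^a$, the time integrals being handled by Fatou's lemma.

Lemma \ref{stab} with $\tilde z=z^a$ gives uniqueness. With $z=z^a$ and
$\tilde z=z^0$, it gives $\|z^a-z^0\|_{L^\infty(0,T;L^2)}\le C_Ta$. Letting
$a\to0$ and then $N\to\infty$ in \eqref{up}, we obtain the convergence in
$L^\infty(0,T;X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
For a smooth solution, \eqref{e1} implies
\[
\frac12\frac d{dt}\|z\|_2^2+a\|\tau\|_2^2\le-\langle Q,\tau\rangle
\le C_2\|z\|_Y\|\tau\|_2^2 .
\]
So $\|z\|_2$ does not increase while $\|z\|_Y\le\min\{\delta,a/C_2\}$. We use
this in place of \eqref{En}. Step 1 above then holds with $L^2\cap Y$ in place
of $X$, provided $c(a)$ is a small multiple of $a$. For this fixed $a$, Step 2
with $p=\infty$ alone and the Cauchy argument of Step 3 show that $z^{a,n}$
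converges in $C([0,T];L^2\cap Y)$ for every $T$. The limit is the required
solution.
\end{proof}

\section{Optimal decay and uniform vanishing damping limit}
We now assume the hypotheses of Theorem \ref{thC}, with $z_0\ne0$, and put
\[
A_0=\|z_0\|_X+\|z_0\|_{\dot B^{-d/2}_{2,\infty}} .
\]
In Section 5.1, $z$ is one of the smooth solutions $z^{a,n}$. The
corresponding norm of its data $S_nz_0$ is at most $CA_0$.

\subsection{Decay and time integrability}
\begin{prop}\label{nash}
We have $\int_0^\infty\|z\|_2\|\na z\|_2\,dt\lesssim A_0$ and
$E(t)\lesssim A_0^2(1+t)^{-d/2}$.
\end{prop}
\begin{proof}
Let $A(t)=A_0+\int_0^t\|z\|_2\|\na z\|_2\,ds$. For $|\xi|\le2^{J+1}$ we have
$\LL\sim|\hat z|^2$, and \eqref{Lyap} gives
$\pa_t\LL+c|\xi|^2\LL\le C|\widehat\NN|\sqrt\LL$. We integrate the resulting
inequality for $\sqrt\LL$ and use \eqref{Nbd}:
\begin{equation}\label{low}
|\hat z(t,\xi)|+|\xi|^2\int_0^t|\hat z(s,\xi)|\,ds
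\lesssim|\hat z_0(\xi)|+A(t),\qquad|\xi|\le2^{J+1}.
\end{equation}
With \eqref{ball}, this gives
$\|\hat z(t)\|_{L^2(|\xi|\le\rho)}\lesssim\rho^{d/2}A(t)$ for $0<\rho\le1$.
Hence
\[
E\lesssim\rho^dA^2+\rho^{-2}\|\na z\|_2^2,\qquad0<\rho\le1 .
\]
If $E$ vanishes at some time, it stays zero by \eqref{En}. So we work on the
interval where $E>0$. Since $E\lesssim A_0^2\le A^2$, we may take
$\rho^d=\kappa E/A^2$ with a small fixed $\kappa>0$ and absorb the first term.
This gives the Nash inequality
\begin{equation}\label{Nash}
E\,(E/A^2)^{2/d}\lesssim\|\na z\|_2^2 .
\end{equation}
As $2/d\le1$ and $E/A^2\lesssim1$, it implies $E/A\lesssim\|\na z\|_2$.
Therefore, by \eqref{En},
\[
\frac{A'}A\lesssim\frac{\sqrt E\,\|\na z\|_2}A
=\frac EA\cdot\frac{\|\na z\|_2}{\sqrt E}
\lesssim\frac{\|\na z\|_2^2}{\sqrt E}\lesssim-(\sqrt E\,)' .
\]
Thus $A(t)\le A_0\exp\big(C\sqrt{E(0)}\big)\lesssim A_0$, which is the first
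claim. Now \eqref{En} and \eqref{Nash} give
$E'\le-cA_0^{-4/d}E^{1+2/d}$. Hence
$E(t)^{-2/d}\gtrsim A_0^{-4/d}(1+t)$, which is the second claim.
\end{proof}

\begin{prop}\label{integ}
We have $\int_0^\infty\|\na z\|_{B^0_{\infty,1}}\,dt\lesssim A_0$ and
$\|\na z(t)\|_2\lesssim A_0e^{CA_0}(1+t)^{-\frac d4-\frac12}$.
\end{prop}
\begin{proof}
Let $\ell(t)=\int_{|\xi|\le2^{J+1}}|\xi||\hat z(t,\xi)|\,d\xi$. We use
\eqref{low} with $A\lesssim A_0$, and then the Cauchy--Schwarz inequality and
\eqref{ball} on each shell $|\xi|\sim2^k$. Since $d\ge2$,
\[
\int_0^\infty\ell\,dt
\lesssim\int_{|\xi|\le2^{J+1}}\frac{|\hat z_0(\xi)|+A_0}{|\xi|}\,d\xi
\lesssim A_0\sum_{k\le J+1}2^{(d-1)k}\lesssim A_0 .
\]
Take $p=\infty$. By Fourier inversion,
$\sum_{j<J}\|\De_j\na z\|_\infty\lesssim\ell$ and
$m_{J-2}+m_{J-1}\lesssim\ell+\II[\ell]$. Integrating the first inequality of
\eqref{MJ} in time, we get
\[
4\int_0^\infty\sum_{j\ge J}2^j\|z_j\|_\infty\,dt\le\int_0^\infty M_J\,dt
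\lesssim M_J(0)+\int_0^\infty\ell\,dt\lesssim A_0 .
\]
This proves the first claim. By \eqref{H1} and Gronwall's inequality, it
follows that $\|\na z(t)\|_2^2\le e^{CA_0}\|\na z(s)\|_2^2$ for $s\le t$. We
integrate over $s\in[t/2,t]$ and use \eqref{En}:
\[
t\,\|\na z(t)\|_2^2\lesssim e^{CA_0}E(t/2)
\lesssim A_0^2e^{CA_0}(1+t)^{-d/2}.
\]
This proves the second claim for $t\ge1$. For $t\le1$ it follows from
\eqref{unif}.
\end{proof}

\subsection{Proof of Theorem \ref{thC}}
The bounds in Propositions \ref{nash} and \ref{integ} are uniform in $a$ and
$n$. Letting $n\to\infty$, with Fatou's lemma for the time integral, we obtain
\eqref{C1} and \eqref{C2}. Below, $C_0$ denotes constants that depend only on
$A_0$.

Let $a\in(0,1]$ and apply Lemma \ref{stab} to $z=z^a$ and $\tilde z=z^0$. By
\eqref{GN}, $\psi\lesssim\|\na z^a\|_\infty+\|\na z^0\|_\infty$, so
$\int_0^\infty\psi\,dt\le C_0$ by \eqref{C2}. For $t\le1/a$, since
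$\frac d4<1$,
\[
\|(z^a-z^0)(t)\|_2\le C_0\,a\int_0^t(1+s)^{-\frac d4}\,ds\le C_0a^{\frac d4}.
\]
For $t\ge1/a$, \eqref{C1} gives
$\|z^a(t)\|_2+\|z^0(t)\|_2\le C_0a^{d/4}$. This is the first part of
\eqref{C3}. By \eqref{up},
\[
\|z^a-z^0\|_{L^\infty(0,\infty;X)}\le C_02^{3N}a^{\frac d4}+2\eta_N .
\]
Letting $a\to0$ and then $N\to\infty$ gives the second part.

For sharpness we use the isotropic solutions of \cite{CLYY}. Let $u_0=0$ and
$\tau_0=\kappa e^{-|x|^2}I_d$ with $\kappa>0$ small. These data satisfy the
hypotheses. The divergence of a scalar multiple of $I_d$ is a gradient, so
$z^a=(0,e^{-at}e^{t\De}\tau_0)$. At $t=1/a$,
\[
\|(z^a-z^0)(t)\|_2=(1-e^{-1})\|e^{t\De}\tau_0\|_2
\sim\kappa(1+t)^{-\frac d4}\sim\kappa a^{\frac d4}.
\]
The proof of Theorem \ref{thC} is complete. \qed

\section{Conclusion}
The three main theorems of \cite{CLYY} follow from the energy inequality
\eqref{Lyap}, the tail inequality \eqref{tail} and a difference estimate in
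$L^2$. Differences of solutions are never estimated directly in a stronger
norm, and the cases $d=2$ and $d=3$ are never separated. We have not revisited
the local theory for data of infinite energy or the periodic results of
\cite{CLYY}. Our argument needs small data, and it says nothing about global
regularity for large data when $Q\neq0$.

\begin{thebibliography}{99}

\bibitem{BCD11} H. Bahouri, J.-Y. Chemin and R. Danchin,
\emph{Fourier Analysis and Nonlinear Partial Differential Equations},
Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{BS75} J. L. Bona and R. Smith, The initial-value problem for the
Korteweg--de Vries equation, \emph{Philos. Trans. Roy. Soc. London Ser. A}
278 (1975), 555--601.

\bibitem{CLYY} X. Cheng, Z. Luo, Z. Yang and C. Yuan, Global well-posedness
and uniform-in-time vanishing damping limit for the inviscid Oldroyd-B model,
arXiv:2410.09340.

\bibitem{CET94} P. Constantin, W. E and E. S. Titi, Onsager's conjecture on
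the energy conservation for solutions of Euler's equation,
\emph{Comm. Math. Phys.} 165 (1994), 207--209.

\bibitem{CWZZ21} P. Constantin, J. Wu, J. Zhao and Y. Zhu, High Reynolds
number and high Weissenberg number Oldroyd-B model with dissipation,
\emph{J. Evol. Equ.} 21 (2021), 2787--2806.

\bibitem{CBD21} T. Crin-Barat and R. Danchin, Partially dissipative hyperbolic
systems in the critical regularity setting: the multi-dimensional case,
arXiv:2105.08333.

\bibitem{EL15} T. M. Elgindi and J. Liu, Global wellposedness to the
generalized Oldroyd type models in $\R^3$,
\emph{J. Differential Equations} 259 (2015), 1958--1966.

\bibitem{ER15} T. M. Elgindi and F. Rousset, Global regularity for some
Oldroyd-B type models, \emph{Comm. Pure Appl. Math.} 68 (2015), 2005--2021.

\bibitem{GW12} Y. Guo and Y. Wang, Decay of dissipative equations and negative
Sobolev spaces, \emph{Comm. Partial Differential Equations} 37 (2012),
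2165--2208.

\bibitem{I13} P. Isett, Regularity in time along the coarse scale flow for the
incompressible Euler equations, arXiv:1307.0565.

\bibitem{KT03} H. Koch and N. Tzvetkov, On the local well-posedness of the
Benjamin--Ono equation in $H^s(\R)$, \emph{Int. Math. Res. Not.} (2003),
1449--1464.

\bibitem{LL26} C. Liang and Z. Luo, Global existence and sharp decay rates of
weak solutions for the 2D inviscid Oldroyd-B model with fractional stress
tensor diffusion, arXiv:2611.14228.

\bibitem{LLY25} C. Liang, Z. Luo and Z. Yin, Uniform vanishing damping limit
for the 2D inviscid Oldroyd-B model with fractional stress tensor diffusion,
arXiv:2512.16436.

\bibitem{MB02} A. J. Majda and A. L. Bertozzi,
\emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{N58} J. Nash, Continuity of solutions of parabolic and elliptic
equations, \emph{Amer. J. Math.} 80 (1958), 931--954.

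\bibitem{N59} L. Nirenberg, On elliptic partial differential equations,
\emph{Ann. Scuola Norm. Sup. Pisa} (3) 13 (1959), 115--162.

\bibitem{O50} J. G. Oldroyd, On the formulation of rheological equations of
state, \emph{Proc. Roy. Soc. London Ser. A} 200 (1950), 523--541.

\bibitem{S85} M. E. Schonbek, $L^2$ decay for weak solutions of the
Navier--Stokes equations, \emph{Arch. Rational Mech. Anal.} 88 (1985),
209--222.

\bibitem{SS14} V. Sohinger and R. M. Strain, The Boltzmann equation, Besov
spaces, and optimal time decay rates in $\R^n_x$, \emph{Adv. Math.} 261
(2014), 274--332.

\bibitem{T04} T. Tao, Global well-posedness of the Benjamin--Ono equation in
$H^1(\R)$, \emph{J. Hyperbolic Differ. Equ.} 1 (2004), 27--49.

\bibitem{UKS84} T. Umeda, S. Kawashima and Y. Shizuta, On the decay of
solutions to the linearized equations of electro-magneto-fluid dynamics,
\emph{Japan J. Appl. Math.} 1 (1984), 435--457.

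\bibitem{WWXZ22} P. Wang, J. Wu, X. Xu and Y. Zhong, Sharp decay estimates for
Oldroyd-B model with only fractional stress tensor diffusion,
\emph{J. Funct. Anal.} 282 (2022), 109332.

\bibitem{WZ22} J. Wu and J. Zhao, Global regularity for the generalized
incompressible Oldroyd-B model with only stress tensor dissipation in critical
Besov spaces, \emph{J. Differential Equations} 316 (2022), 641--686.

\end{thebibliography}

\end{document}
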